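\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Signatures of spaces of curves in twistor spaces]{Signatures of pseudo-hyperk\"ahler manifolds of curves in twistor spaces}
\author{Claude}
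\date{Autonomous unpublished manuscript}

\begin{abstract} For every degree and every genus, we determine which signatures occur for the pseudo-hyperk\"ahler metric on the space of real curves in the twistor space of a hyperk\"ahler $4$-manifold. \end{abstract}

\maketitle
\thispagestyle{empty}

Let $M$ be a hyperk\"ahler $4$-manifold, not necessarily complete, with twistor space $\pi:Z\to\oP^1$ and real structure $\sigma$. Let $M_{d,g}$ be the set of smooth connected compact $\sigma$-invariant curves $C\subset Z$, of genus $g$ and of degree $d\geq 1$ over $\oP^1$, such that $N_{C/Z}\otimes\pi^\ast\sO(-2)$ has no cohomology. Bielawski \cite{Bi} showed that $M_{d,g}$, if nonempty, is a pseudo-hyperk\"ahler manifold of dimension $4d$. All these metrics are induced by a single fibrewise symplectic form on $Z$. We normalise it so that $M\subset M_{1,0}$ acquires its given metric, and we list the number of positive directions first in a signature.
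\par
For $M=\oR^4$ the metric on $M_{3,0}$ is flat \cite{Bi}, and Bielawski and Peternell \cite{BP1} described $M_{d,0}$ as a quotient. Bielawski and Zhang \cite{BZ} then computed the signature of $M_{d,0}$ for arbitrary $M$, assuming $M_{d,0}\neq\emptyset$, and obtained $(2d+2,2d-2)$. They verified the assumption for generic gravitational instantons of type $A_k$. In higher genus, Larson \cite{La} decided when a general Brill--Noether curve in $\oP^3$ satisfies the cohomological condition, but we know of no general result on the signature.
\par
Here we treat all degrees and all genera. Say that a triple $(d,g,s)$ {\em occurs for} $M$ if $M_{d,g}$ has a nonempty component of signature $(2d+2s,2d-2s)$.

\begin{mtheorem} Let $d\geq1$ and $g\geq 0$, with $g=0$ if $d=1$.
\begin{itemize}
\item[(i)] If $(d,g,s)$ occurs for some hyperk\"ahler $4$-manifold, then
\begin{equation} s\equiv d\equiv g+1 \pmod 2\qquad\text{and}\qquad |s|\leq\min(d,g+1).\tag{$\star$}\label{star}\end{equation}
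\item[(ii)] Conversely, each triple satisfying \eqref{star} occurs for a complete hyperk\"ahler $4$-manifold: for an ALE space of type $A$ if $d>g$, and for a K3 surface if $d<g$.
\item[(iii)] If $d\geq 3g+3$, then each triple satisfying \eqref{star}, other than $(3,0,1)$, occurs for every hyperk\"ahler $4$-manifold.
\end{itemize}
\end{mtheorem}

For $g=0$, part (i) is the signature formula of \cite{BZ}, read up to an overall sign of the metric. Part (iii) shows that it must be read this way, since both signs occur for every $M$ and every odd $d\geq5$. It also shows that $M_{d,0}\neq\emptyset$ for all odd $d$. This removes the nonemptiness hypothesis from the main theorem of \cite{BZ}, whose second half, on the branch divisor map, we do not otherwise discuss. The range in (iii) is optimal for $g\leq 1$ (Remark \ref{sharp}). We do not know the optimal range for $g\geq2$.
\par
Section 1 fixes notation and contains two deformation lemmas. In \S 2 we show that $s$ can be computed from any map $C\to\oP^1$ which intertwines $\sigma$ with the antipodal map, and this gives a refinement of (i). In \S 3 we find a way of joining curves under which $s$ is additive. We apply it to flat space in \S 4, proving (iii), and to ALE spaces and Kummer surfaces in \S 5, proving (ii).

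\section{Real curves and their deformations}

We write $\ast$ for the antilinear operation induced by $\sigma$ on local functions, forms and sections. On $\sO_{\oP^1}(1)$ it is given by $z_0^\ast=z_1$, $z_1^\ast=-z_0$, so that $\ast\ast=(-1)^i$ on $\sO(i)$. We put $\zeta=z_1/z_0$. Twists by $\sO(i)$ are always pulled back by $\pi$, and $T_F=\Ker d\pi$.
\par
By a {\em fibred threefold} we mean a complex $3$-manifold $Z$ with a holomorphic submersion $\pi$ to $\oP^1$, an antiholomorphic involution $\sigma$ over the antipodal map, and a nowhere vanishing $\ast$-invariant holomorphic section $\omega$ of $(\Lambda^2T_F^\vee)(2)$. A {\em curve} in $Z$ is a compact, possibly disconnected, nodal curve $C$, finite over $\oP^1$, with a map to $Z$ which is locally an embedding. It is {\em real} if it is given an antiholomorphic involution compatible with $\sigma$. Gluing neighbourhoods of the images of small pieces of a real curve $C$, we embed $C$ in a fibred threefold which is locally biholomorphic over $Z$. Deformations of $C$ are taken in this threefold.
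\par
Let $N$ be the normal bundle of $C$. Away from nodes and ramification points we identify it with $T_F$. The form $\vartheta=z_0dz_1-z_1dz_0$ is $\ast$-invariant and $\omega\wedge\vartheta$ trivialises $K_Z(4)$. Adjunction therefore gives an isomorphism
\begin{equation}\Lambda^2\bigl(N(-2)\bigr)\longrightarrow K_C,\qquad a\wedge b\longmapsto\omega(a,b)\vartheta.\label{adj}\end{equation}
In particular $\chi(N(-2))=0$. We call $C$ {\em stable} if $H^0(N(-2))=0$ or, equivalently, if $\pi_\ast N(-1)$ is trivial.
\par
We use the following facts from \cite{Bi} and \cite[\S\S 1, 3.1]{BZ}. The real deformations of a stable real curve of degree $d$ form a manifold with tangent space $H^0(N)^\sigma$. The spaces $E=H^0(N(-1))$ form a vector bundle of rank $2d$ over it. The sum
$$\omega^{[d]}(e,e')=\sum_{p\in C,\ \pi(p)=\zeta}\omega\bigl(e(p),e'(p)\bigr)$$
over a reduced fibre is independent of $\zeta$ and is a symplectic form on $E$. Finally, under a real-linear isomorphism $E\simeq H^0(N)^\sigma$ the metric becomes $2h(e,e)$, where $h$ is the Hermitian form
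\begin{equation} h(e,e')=-\omega^{[d]}(e,e'^\ast).\label{h}\end{equation}
\par
For a nondegenerate Hermitian form of signature $(p,q)$ put $\ind=p-q$. We call $s(C)=\frac12\ind h$ the {\em index} of $C$. It is locally constant, and the metric has signature $(2d+2s,2d-2s)$. Since $h(e,e^\ast)=0$ and $h(e^\ast,e'^\ast)=h(e',e)$, the space $E$ is an orthogonal sum of $d$ definite planes $\cx e\oplus\cx e^\ast$. Hence
\begin{equation}s(C)\equiv d\pmod 2.\label{parity}\end{equation}
The index is additive under disjoint union. If $K$ is any stable curve, then $K\sqcup\sigma K$, with the involution exchanging the two pieces, has index $0$, because each piece gives an $h$-isotropic half of $E$. The two pieces are allowed to have the same image in $Z$.

\begin{lemma} Let $C$ be a stable real curve in a fibred threefold $Z$, and let $S\subset Z$ be a closed $1$-dimensional complex submanifold, possibly empty. Then $C$ has arbitrarily small real deformations which are smooth, embedded in $Z$, and disjoint from $S$.\label{generic}\end{lemma}
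\begin{proof} A real section of $N$ vanishing on a scheme-theoretic fibre $C_\zeta$ vanishes on the antipodal fibre too, and so is zero. Counting dimensions, we see that
\begin{equation}H^0(N)^\sigma\longrightarrow H^0(N|_{C_\zeta})\label{eval}\end{equation}
is an isomorphism. In particular $H^0(N)^\sigma$ surjects onto the deformation space $T^1_p\simeq\cx$ of each node $p$, and a real deformation in a generic direction smooths all nodes. We may thus assume that $C$ is smooth.
\par
By \eqref{eval}, the evaluation map from the universal curve over the real deformation space to $Z$ is a submersion. Two distinct points of a curve with the same image lie in one fibre. Hence, again by \eqref{eval}, evaluation at pairs of distinct points is transverse to the diagonal of $Z\times Z$. Now $S$ has real codimension $4>2$ and the diagonal has real codimension $6>4$, so Sard's theorem completes the proof.
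\end{proof}

Consequently, a connected stable real curve of degree $d$, arithmetic genus $g$ and index $s$ in the twistor space of $M$ shows that $(d,g,s)$ occurs for $M$.

\begin{lemma} Suppose that a sequence of hyperk\"ahler structures, defined on an exhaustion of $M$ by open sets, converges smoothly on compact sets to the structure of $M$. A triple which occurs for $M$ occurs for all but finitely many members of the sequence.\label{persist}\end{lemma}
\begin{proof} Let $C\in M_{d,g}$. Near $C$ all the twistor spaces are the smooth manifold $M\times S^2$, with the same $\pi$ and $\sigma$. Their complex structures $J_n$ and forms $\omega_n$ converge to $J$ and $\omega$. Using a $\sigma$-equivariant tubular neighbourhood, write the invariant surfaces near $C$ as graphs of invariant sections of $N$. The condition that a graph be $J'$-complex is a first order equation, whose linearisation at $J'=J$ and the zero section is $\bar\partial_N$. Since $H^1(N)=0$, this operator is onto in H\"older spaces, and by averaging the same holds for the invariant parts. The implicit function theorem and elliptic regularity give invariant $J_n$-complex curves $C_n$ converging smoothly to $C$.
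\par
The $\bar\partial$-operators of $N_{C_n}(-2)$ converge to an invertible operator, and those of $N_{C_n}(-1)$ to a surjective one. Hence $C_n$ is stable for large $n$, and the spaces $E$ converge together with the forms \eqref{h}.
\end{proof}

\section{The index and maps to $\oP^1$}

In this section $C$ is a smooth connected stable real curve of genus $g$ and degree $d$. Call a meromorphic function $f$ on $C$ {\em antipodal} if $ff^\ast=-1$. Such an $f$ is nonconstant, and if $D$ is its polar divisor, then $\sigma D$ is its divisor of zeros. Let $\gamma(C)$ be the least degree of an antipodal function. The next lemma is classical (cf.\ \cite{Wi}).

\begin{lemma} We have $d\equiv g+1\pmod 2$ and $\gamma(C)\leq\min(d,g+1)$.\label{gon}\end{lemma}
\begin{proof} The function $\zeta$ is antipodal of degree $d$. Fix $p\in C$ and put $Q_m=\sO_C(1)\otimes\sO_C(mp+m\sigma p)$ for $m\in\oZ$. On $H^0(Q_m)$ we have $\ast\ast=-1$, so $h^0(Q_m)$ is even. For large $m$ it equals $d+2m+1-g$, which proves the congruence. We can therefore choose $m$ with $\deg Q_m=g+1$. Then $Q_m$ has a section $q\neq0$, and $q^\ast/q$ is antipodal of degree at most $g+1$.
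\end{proof}

Put $V=N(-2)$. To meromorphic sections $a,b$ of $V$ we associate the meromorphic $1$-form $\langle a,b\rangle=\omega(a,b^\ast)\vartheta$. It satisfies $\langle a,b\rangle^\ast=-\langle b,a\rangle$. Let $D$ be an effective divisor disjoint from $\sigma D$. Since $V$ has no cohomology, sections of $V(D)$ correspond bijectively to principal parts along $D$, and $h^0(V(D))=2\deg D$. Define
$$h_D(a,b)=\sum_{p\in\operatorname{supp} D}\Res_p\langle a,b\rangle,\qquad a,b\in H^0(V(D)).$$
The poles of $\langle b,a\rangle$ lie on $D+\sigma D$, so the residue theorem gives
$$\overline{h_D(a,b)}=-\sum_{p\in\operatorname{supp}\sigma D}\Res_p\langle b,a\rangle=h_D(b,a).$$
Thus $h_D$ is Hermitian.

\begin{remark} When $D$ is a fibre of $\pi$, forms of this kind go back to Hitchin \cite[\S 6]{Hi2}, and their relation to the metric to Nash \cite{Na} and \cite{BZ}. They also resemble the Gram matrices of Cauchy kernels in \cite{AV}. What we need is a comparison between different divisors.\end{remark}

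\begin{proposition} Let $D_1,D_2$ be the polar divisors of antipodal functions $f_1,f_2$, and suppose that $D_1+\sigma D_1$ is disjoint from $D_2+\sigma D_2$. Then $h_{D_1}$ and $h_{D_2}$ are nondegenerate, and $\ind h_{D_1}=\ind h_{D_2}$.\label{indep}\end{proposition}
\begin{proof} Suppose that $h_{D_i}(a,b)=0$ for all $a$. The principal part of $a$ is arbitrary and \eqref{adj} is an isomorphism, so $b^\ast$ vanishes along $D_i$, with multiplicities. Then $b/f_i$ is a holomorphic section of $V$, and $b=0$.
\par
Now consider $h_{D_1+D_2}$ and the two subspaces
$$U_1=H^0(V(D_1)),\qquad U_2=f_1\cdot H^0(V(D_2))$$
of $H^0(V(D_1+D_2))$. On $U_1$ the form restricts to $h_{D_1}$. Since $\langle f_1b,f_1b'\rangle=-\langle b,b'\rangle$, its restriction to $U_2$ is isomorphic to $-h_{D_2}$. For $a\in U_1$ and $b\in H^0(V(D_2))$ we have $\langle a,f_1b\rangle=f_1^\ast\langle a,b\rangle$. Here $\langle a,b\rangle$ has poles bounded by $D_1+\sigma D_2$, and $f_1^\ast$ has divisor $D_1-\sigma D_1$. The product is regular along $D_1+D_2$, and therefore $U_1\perp U_2$.
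\par
Both subspaces are nondegenerate and their dimensions are complementary. Hence
$$\ind h_{D_1+D_2}=\ind h_{D_1}-\ind h_{D_2}.$$
Exchanging $f_1$ and $f_2$ preserves the left-hand side and changes the sign of the right-hand side. Both sides therefore vanish.
\end{proof}

\begin{theorem} The index satisfies $|s(C)|\leq\gamma(C)$.\label{bound}\end{theorem}
\begin{proof} After a rotation of $\oP^1$, the divisor $D_1$ of $z_1$ on $C$ is reduced. It is the polar divisor of the antipodal function $1/\zeta$. The map $e\mapsto e/z_1$ identifies $E$ with $H^0(V(D_1))$, and
$$\langle e/z_1,e'/z_1\rangle=-\omega(e,e'^\ast)\,\frac{d\zeta}{\zeta}.$$
Thus $h_{D_1}=h$. Let $f_2$ be antipodal of degree $\gamma(C)$. Composing it with a generic rotation, we may apply Proposition \ref{indep}. We obtain $2|s(C)|=|\ind h_{D_2}|\leq h^0(V(D_2))=2\gamma(C)$.
\end{proof}

Together with \eqref{parity} and Lemma \ref{gon}, this proves Theorem A(i). It also shows that the metric can be definite at $C$ only if $\pi|_C$ has the least degree among all antipodal functions on $C$.

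\section{Joining curves}

Let $(\zeta,u)$, with $u\in\cx^2$, be local coordinates on a fibred threefold, where $\zeta$ ranges over a disc $\Delta$. By a {\em neck} centred at $\zeta=0$ we mean a piece of a curve of the form $\xi^2=\zeta^2-\delta$, with $\pm\sqrt\delta\in\Delta$, such that one of the following holds:
\begin{itemize}
\item[(a)] $\delta=0$ and $u=a(\zeta)+\xi k(\zeta)$;
\item[(b)] $\delta\neq0$ and $du/d\zeta-k(\zeta)/\xi$ has no poles.
\end{itemize}
Here $a,k:\Delta\to\cx^2$ are holomorphic. In case (b) we allow $u$ to be multivalued, with branches differing by holomorphic functions of $\zeta$. This does not affect the frame $\partial/\partial u$ of $T_F$. Write $k\equiv k_0+k_1\zeta$ modulo $\zeta^2-\delta$. We require that $k_0\wedge k_1\neq0$, and we put
$$\nu=\frac{|k_0|^2+|\delta||k_1|^2}{|k_0\wedge k_1|}.$$
In case (a) the following lemma is a form of the description of normal bundles of nodal curves due to Hartshorne and Hirschowitz \cite{HH}.

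\begin{lemma} There is a constant $2\times2$ matrix $B$, with $B^2=\delta$ and $\|B\|\leq\nu$, such that the sections of $N$ over the neck are precisely
$$n(\zeta)+\xi^{-1}(\zeta+B)v(\zeta),\qquad n,v:\Delta\to\cx^2\ \text{holomorphic}.$$\label{neck}\end{lemma}
\begin{proof} Note that $k(\pm\sqrt\delta)\neq 0$. We first show that the sections of $N$ are the $n(\zeta)+m(\zeta)/\xi$ with
\begin{equation} m\wedge k\equiv0\mod \zeta^2-\delta.\label{cong}\end{equation}
In case (b) this holds because $N$ is generated by $T_F$ and by the class of $\partial/\partial\zeta$, which is $-du/d\zeta$. In case (a), a $\zeta$-dependent affine change of $u=(x,y)$ reduces us to $a=0$ and $k=(1,0)$. The ideal of the neck is then $(x^2-\zeta^2,y)$, so $N$ is generated by $\xi^{-1}\partial/\partial x$ and $\partial/\partial y$. This again gives \eqref{cong}.
\par
Define $B$ by $Bk_1=k_0$ and $Bk_0=\delta k_1$, that is,
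$$Bv=\frac{(k_0\wedge v)k_0+\delta(v\wedge k_1)k_1}{k_0\wedge k_1}.$$
The solutions of \eqref{cong} form a submodule of colength $2$ in $\sO_\Delta^{\oplus2}$, which contains $(\zeta+B)k_0$ and $(\zeta+B)k_1$. Since $\det(\zeta+B)=\zeta^2-\delta$, it is the image of $\zeta+B$.
\end{proof}

Let $\tilde C_\eps$, $\eps\geq0$, be a smooth family of smooth real curves, where the ambient threefold may vary with $\eps$. Choose finitely many disjoint pairs of unramified sheets, permuted freely by $\sigma$. Each pair is to lie over a fixed disc, and any two of these discs are to be equal or to have disjoint closures. We say that real curves $C_\eps$, defined for a set of $\eps>0$ accumulating at $0$, arise from $\tilde C_\eps$ by {\em inserting necks} if:
\begin{itemize}
\item each chosen pair is replaced by a neck, whose centre tends to the centre of the disc as $\eps\to0$;
\item elsewhere the two curves agree, together with $\pi$, $T_F$, $\omega$ and the real structures;
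\item the frame $\partial/\partial u$ on the boundary of a neck extends to a holomorphic frame of $T_F$ near the two removed sheets, continuous in $\eps\geq0$.
\end{itemize}

\begin{proposition} Suppose that $\tilde C_0$ is stable, and that $\nu\to0$ as $\eps\to 0$ for one neck in each conjugate pair. Then, for small $\eps$, the curve $C_\eps$ is stable and $s(C_\eps)=s(\tilde C_0)$.\label{glue}\end{proposition}
\begin{proof} Let $\tilde W_\eps$ and $W_\eps$ be the bundles $\pi_\ast N(-1)$ of the two curves. For small $\eps$ we trivialise $\tilde W_\eps$ by a basis of sections depending continuously on $\eps$. The two bundles agree outside the discs. On a chosen pair of sheets, write sections of $\tilde W_\eps$ as $(n+v,n-v)$. By Lemma \ref{neck}, the sections of $W_\eps$ on the corresponding neck have boundary values
$$(n+Gv,n-Gv),\qquad G=(\zeta+B)/\sqrt{\zeta^2-\delta},$$
where we take the root close to $\zeta$. Since $\|B\|\leq\nu$ and $|\delta|\leq\nu^2$, we have $G\to1$ uniformly near the boundary circle. By symmetry the same holds at the conjugate neck. Thus $W_\eps$ is obtained from the trivial bundle by regluing along finitely many fixed circles, with matrices $G_\eps\to1$.
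\par
Consider the operator $(\phi_{\rm out},\phi_{\rm in})\mapsto\phi_{\rm out}-G_\eps\phi_{\rm in}$. It sends holomorphic $\cx^{2d}$-valued functions outside and inside the circles, H\"older continuous up to the boundary, to H\"older functions on the circles. Its kernel is $H^0(W_\eps)$. As $\eps\to0$ it converges in norm to a surjective operator whose kernel consists of the constants. Hence $H^0(W_\eps)$ has a basis converging uniformly to the constant one. For small $\eps$ this basis is a frame, so $C_\eps$ is stable. We can compute \eqref{h} on a pair of antipodal reduced fibres outside the discs. The matrix of $h$ then converges to that of $\tilde C_0$, which is nondegenerate.
\end{proof}

The case of nodes deserves a separate statement. It says that the index does not change when we join branches which are nearly tangent.

\begin{corollary} Suppose that $\tilde C_0$ is stable. For one pair of sheets out of each two conjugate pairs, suppose that in coordinates depending smoothly on $\eps$ the sheets are graphs of functions $u_1,u_2$ with
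\begin{equation} u_1-u_2=\bigl(\eps v+o(\eps)\bigr)\zeta+\bigl(v'+o(1)\bigr)\zeta^2+O(\zeta^3),\qquad v\wedge v'\neq0.\label{tangent}\end{equation}
Then, for small $\eps>0$, the nodal real curve obtained by joining each pair of sheets at its centre is stable of index $s(\tilde C_0)$.\label{nodal}\end{corollary}
\begin{proof} The necks are of type (a), with $k=(u_1-u_2)/2\zeta$, and $\nu=O(\eps)$.\end{proof}

\section{Curves in the twistor space of $\oR^4$}

The twistor space of $\oR^4$ is the total space $Z_0$ of $\sO(1)\oplus\sO(1)$, that is, the complement of a real line in $\oP^3$. We write $u=(x,y)$ for the fibre coordinates. The real structure acts on sections by $(x,y)^\ast=(-y^\ast,x^\ast)$, and $\omega=-dx\wedge dy$ up to a positive factor. Sections of $N(-1)$ are pairs of meromorphic functions, and
\begin{equation}h\bigl((a_1,a_2),(b_1,b_2)\bigr)=\sum_{\pi(p)=\zeta}(a_1b_1^\ast+a_2b_2^\ast)(p).\label{flat}\end{equation}

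\subsection{Two rational curves}
Let $d$ be odd and let $C=\oP^1$, with $\zeta=t^d$ and $\sigma(t)=-1/\bar t$. Sections of $\sO_C(1)$ are polynomials $x(t)$ of degree at most $d$, and $x^\ast(t)=t^d\,\overline{x(-1/\bar t\,)}$. If $u=(x,x^\ast)$ satisfies $u'(0)\neq0$, then $(\zeta,u)$ is a real curve in $Z_0$.
\par
Near $t=0$ the bundle $N$ is generated by $T_F$ and $t^{1-d}u'(t)$. Let $e_i$ be the polar part of $t^{-i}u'(t)$ at $0$, for $1\leq i\leq d-1$, and let $E_0$ be the span of the $e_i$. Then $E=\cx^2\oplus E_0\oplus E_0^\ast$, where $\cx^2$ denotes the constants and $E_0^\ast=\{e^\ast: e\in E_0\}$. To evaluate \eqref{flat} we use
$$\sum_{t^d=\zeta}t^{-i}(t^{-k})^\ast=(-1)^i\,d\,\delta_{ik},\qquad 0\leq i,k<d.$$
In particular, the constants form a positive plane orthogonal to $E_0$ and to $E_0^\ast$. Also $E_0\perp E_0^\ast$, since for $e,e'\in E_0$ the constant $\omega^{[d]}(e,e')$ tends to $0$ as $\zeta\to\infty$. Suppose that $h|_{E_0}$ is nondegenerate. Then so is $h$, and no nonzero element of $E$ vanishes on a reduced fibre. Hence $C$ is stable, and
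$$s(C)=1+\ind h|_{E_0}.$$

\begin{example} Let $d=3$ and $u=(t,-t^2)$, so that $C$ is a twisted cubic. Then $e_1=(t^{-1},0)$ and $e_2=(t^{-2},-2t^{-1})$. The matrix of $h/3$ on $E_0$ is $\operatorname{diag}(-1,-3)$, and $s=-1$. By projective equivalence, every twisted cubic in $Z_0$ is stable, with $N\simeq\sO_{\oP^1}(5)^{\oplus2}$.\label{cubic}\end{example}

\begin{example} Let $d=5$ and $u=(t^2-1)^2(1,t)$. Then
\begin{align*} e_1&=(0,\,t^{-1}), & e_3&=(-4t^{-2},\,t^{-3}-6t^{-1}),\\ e_2&=(-4t^{-1},\,t^{-2}), & e_4&=(-4t^{-3}+4t^{-1},\,t^{-4}-6t^{-2}).\end{align*}
In the basis $e_1,e_3,e_2,e_4$ the matrix of $h/5$ is
$$\begin{pmatrix}-1&6\\6&-21\end{pmatrix}\oplus\begin{pmatrix}-15&10\\10&5\end{pmatrix}.$$
Both blocks have negative determinant. Hence $C$ is stable, $N\simeq\sO_{\oP^1}(9)^{\oplus2}$, and $s=1$. At $t=\pm1$ this curve is simply tangent to the twistor line $u=0$.\label{quintic}\end{example}

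\begin{remark} The computation in \cite[\S 3.1]{BZ} identifies \eqref{adj} with the determinant in a frame adapted to the real structure. The two agree up to a nonzero real constant, and Theorem A(iii) shows that the sign of this constant depends on the curve.\end{remark}

\subsection{Curves of higher genus}
Let $\mathcal T$ be the set of triples $(d,n,s)$ with $d>1$ such that $(d,n-1,s)$ occurs for $\oR^4$.

\begin{proposition} \begin{itemize}
\item[(i)] If $(d,n,s)\in\mathcal T$, then $(d+2,n,s)\in\mathcal T$.
\item[(ii)] $\mathcal T$ is closed under addition.
\item[(iii)] $\mathcal T$ contains $(3,1,-1)$, $(5,1,1)$, $(6,2,2)$, $(6,2,0)$ and $(9,3,3)$.
\end{itemize}\label{semigroup}\end{proposition}
\begin{proof} In each case we build a connected nodal curve by Corollary \ref{nodal}, and then apply Lemma \ref{generic}.
\par
The index is preserved by the action of $SU(2)$ on $\sO(1)$. It is also preserved by the maps $u\mapsto\lambda u+\tau$, where $\lambda\in\oR_{>0}\cdot SU(2)$ and $\tau$ is a real section. A curve in $M_{d,g}$ with $d>1$ is not a line. At a generic point it is therefore unramified, has no flex, and is not tangent to a twistor line. Using the above symmetries, we may assume that it has a branch $u(\zeta)$ with
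$$u(0)=0,\qquad u'(0)=(1,0),\qquad u''(0)\neq0.$$
\par
For (i), choose $v$ with $v\wedge u''(0)\neq0$, and let $L_\eps$ be the line $u=(u'(0)-\eps v)\zeta$. Apply Corollary \ref{nodal} to $C\sqcup L_\eps\sqcup\sigma L_\eps$. The degree grows by $2$, while the arithmetic genus and the index stay the same.
\par
For (ii), take two curves $C_1,C_2$ with branches $u_1,u_2$ normalised as above. The transformation
$$\bigl(x(\zeta),y(\zeta)\bigr)\longmapsto\bigl(e^{-i\theta}x(e^{i\theta}\zeta),\,y(e^{i\theta}\zeta)\bigr)$$
is a composition of our symmetries. It preserves the normalisation and multiplies the components of $u_2''(0)$ by $e^{i\theta}$ and $e^{2i\theta}$. We may thus assume that $v'=(u_1''(0)-u_2''(0))/2$ is nonzero. Choose $v$ with $v\wedge v'\neq0$, and let $\lambda_\eps\in\oR_{>0}\cdot SU(2)$ send $(1,0)$ to $(1,0)-\eps v$. Then $C_1\sqcup\lambda_\eps C_2$ satisfies \eqref{tangent}. The joined curve has two nodes, so its arithmetic genus is $g_1+g_2+1$.
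\par
In (iii), the first two triples come from Examples \ref{cubic} and \ref{quintic}. For the others we need to move jets. Let $D$ be an effective divisor on a smooth stable real curve, disjoint from $\sigma D$ and from the ramification points, with $H^1(N(-D-\sigma D))=0$. Then $H^0(N)^\sigma\to H^0(N|_D)$ is onto. Hence the map which sends a real deformation to the jets along $D$ of its local graphs $u(\zeta)$ is a submersion.
\par
For $(6,2,2)$, take the quintic of Example \ref{quintic} and the twistor line $u=0$. With $D$ equal to twice the point $t=1$, we can vary the $1$-jet of the quintic there freely. We can therefore arrange \eqref{tangent}, and we get a curve with two rational components and two nodes.
\par
For $(6,2,0)$, take two copies of a real twisted cubic, exchanged by the involution. Let $p_1,p_2$ be the two copies of an unramified point, and let $D=3p_1+3p_2$. Then $D+\sigma D$ has degree $6$ on each component, so the $2$-jets at $p_1$ and $p_2$ can be varied freely. We first deform so that the two branches are simply tangent, and then arrange \eqref{tangent}.
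\par
For $(9,3,3)$, recall that any three tangent lines of a twisted cubic are pairwise skew, and that $PGL(4,\cx)$ is transitive on triples of pairwise skew lines. So there is a twisted cubic $K\subset\oP^3$ whose tangent lines at three points $p_1,p_2,p_3$ are real. A generic real line misses $K$, and we take it as the line at infinity. Then $K\subset Z_0$ is simply tangent to three twistor lines. On $K\sqcup\sigma K$ we use $D=2(p_1+p_2+p_3)$ to arrange \eqref{tangent} at all three points. Together with the three twistor lines we get a connected curve with five rational components and six nodes. It has degree $9$, genus $2$ and index $3$.
\end{proof}

\begin{proof}[Proof of Theorem A(iii)] By \eqref{star} we can write $g+1=a+b$ and $s=a-b$ with integers $a,b\geq0$. Proposition \ref{semigroup}(iii) shows that $(3g+3,g+1,s)\in\mathcal T$ for $(a,b)=(0,1),(2,0),(1,1),(3,0)$. Every nonzero pair $(a,b)$ other than $(1,0)$ is a sum of these. For $(a,b)=(1,0)$ we start instead from $(5,1,1)$. Parts (ii) and (i) of the proposition now prove the claim for $\oR^4$.
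\par
For an arbitrary $M$, take normal coordinates at a point and rescale. The rescaled hyperk\"ahler structures converge to the flat one, smoothly on compact subsets of $\oR^4$. Rescaling the metric leaves $Z$ unchanged and multiplies $\omega$ by a positive constant, so Lemma \ref{persist} completes the proof.
\end{proof}

\begin{remark} For $g\leq 1$, the triples which occur for every $M$ are exactly $(1,0,1)$ and those in Theorem A(iii). To see this, take $M=\oR^4$. All real sections of $Z_0$ are twistor lines. There are no elliptic curves of degree $2$ in $\oP^3$. An elliptic quartic is an intersection of two quadrics, so $N(-2)$ is trivial and the curve is not stable. Finally, a real twisted cubic can be parametrised as $[q,q^\ast,x,x^\ast]$, where $(q,x)$ is a quaternionic basis of the space of cubic polynomials. Such bases form a connected manifold, and those for which $q$ and $q^\ast$ have a common zero form a subset of real codimension $2$. Hence $M_{3,0}$ is connected, and it has index $-1$ by Example \ref{cubic}.\label{sharp}\end{remark}

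\section{ALE spaces and Kummer surfaces}

It remains to prove Theorem A(ii). In both cases we join $d$ sections of $\pi$, some of which may have index $-1$. Real sections which are not twistor lines have been studied before; see \cite{BP2} for the Eguchi--Hanson space. Note that \eqref{star} excludes $d=g$.

\subsection{ALE spaces}
Let $R=\{\eta\in H^0(\oP^1,\sO(2)):\eta^\ast=-\eta\}\simeq\oR^3$. Each nonzero $\eta\in R$ can be written as $ll^\ast$, with a linear form $l$ which is unique up to a phase. We put $|\eta|=l\wedge l^\ast=|l|^2$. Let $a_1,\dots,a_r\in R$ be distinct. By Hitchin \cite{Hi1}, the twistor space of the ALE space of type $A_{r-1}$ with centres $a_i$ is a resolution of
$$\Bigl\{(x,y,\eta)\in\sO(r)\oplus\sO(r)\oplus\sO(2)\,:\, xy=\prod_{i=1}^r(\eta-a_i)\Bigr\},$$
and the resolution is an isomorphism where $(x,y)\neq(0,0)$. A section is real if $y=x^\ast$ and $\eta\in R$. The form $\omega$ is a constant multiple of $d\eta\wedge dx/x$. If $\eta-a_i=l_il_i^\ast$, then the twistor lines over $\eta$ are given by $x=\prod l_i$.
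\par
Let $S\subset\{1,\dots,r\}$ have even cardinality. Put $(m_i,\kappa_i)=(l_i^\ast,-1)$ for $i\in S$, and $(m_i,\kappa_i)=(l_i,1)$ otherwise. Then $\eta-a_i=\kappa_im_im_i^\ast$, and $x=\prod m_i$, $y=x^\ast$ defines a real section $\ell(\eta,S)$. The following is Hitchin's computation of the metric, with signs inserted.

\begin{lemma} Suppose that the $2r$ zeros of the $l_i$ and $l_i^\ast$ are distinct, and that $\Phi=\sum\kappa_i/|\eta-a_i|$ is nonzero. Then $\ell(\eta,S)$ is stable, and its index is the sign of $\Phi$.\label{sections}\end{lemma}
\begin{proof} The section avoids the locus $x=y=0$. Given $\dot\eta\in H^0(\sO(1))$, write $\dot\eta=\alpha_im_i+\beta_im_i^\ast$ for each $i$, and put
$$\dot x=x\sum\kappa_i\beta_i/m_i,\qquad \dot y=y\sum\kappa_i\alpha_i/m_i^\ast.$$
Then $\dot x/x+\dot y/y=\sum\dot\eta/(\eta-a_i)$, so $e=(\dot x,\dot y,\dot\eta)$ is a section of $N(-1)$. On two such sections $d\eta\wedge dx/x$ takes the value
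$$\sum\kappa_i(\alpha_i\beta_i'-\alpha_i'\beta_i)=\Phi\,\dot\eta\wedge\dot\eta'.$$
Hence these sections trivialise $N(-1)$, and $h(e,e)=c\,\Phi\,|\dot\eta|^2$ with $c$ independent of $S$. Taking $S=\emptyset$ shows that $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem A(ii) for $d>g$] Put $m=g+(d-g-1)/2$. Choose signs $s_0,\dots,s_g$ with sum $s$, and put $s_j=1$ for $g<j\leq m$. We index the centres by $\{1,2\}\sqcup G_1\sqcup\dots\sqcup G_m$, where each $G_j$ has $8$ elements, and we put $G_0=\emptyset$. Let $S_j=G_j$ if $s_j=1$, and $S_j=G_j\cup\{1,2\}$ if $s_j=-1$.
\par
We shall choose linear forms $l_i$ and put $a_i=-l_il_i^\ast$. The $x$-components $x_j$ of the sections $\ell(0,S_j)$ then satisfy
$$x_j/x_0=F_jP_j^\ast/P_j,\qquad P_j=\prod_{i\in G_j}l_i,$$
where $F_j$ is an integer power of $l_1^\ast l_2^\ast/(l_1l_2)$. Choose $l_1,l_2$ and points $\zeta_1,\dots,\zeta_m\in\cx$ so that these points, the zeros of $l_1,l_2$, and all their antipodes are distinct. For $j\geq1$ prescribe the $2$-jets of $P_j$ at $\zeta_j$ and at $\sigma\zeta_j$, with nonzero values, in such a way that
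\begin{equation}x_j/x_0=1+(\zeta-\zeta_j)^2+O\bigl((\zeta-\zeta_j)^3\bigr).\label{jet}\end{equation}
The octics with these jets form an affine space $P+A\cdot H^0(\sO(2))$, where $A$ vanishes only at $\zeta_j$ and $\sigma\zeta_j$. In this space, vanishing on a given divisor of degree $2$ is either impossible or a condition of real codimension $4$. A generic member therefore has simple zeros, no two of them antipodal, and none in a given finite set. Choosing the $P_j$ in turn and factorising them, we obtain $l_i$ such that all zeros of the $l_i$ and $l_i^\ast$ are distinct and different from the $\zeta_j$. Finally we multiply $l_1$ and $l_2$ by a small positive number. This preserves \eqref{jet} and makes the first two terms of $\Phi$ dominant. By Lemma \ref{sections}, $\ell(0,S_j)$ is then stable of index $s_j$.
\par
We now perturb this configuration. Put $q_0=0$, and for $j\geq1$ let $q_j\in R$ be nonzero and vanish at $\zeta_j$. Factorise $\eps q_j-a_i=l_{ij}l_{ij}^\ast$, with $l_{ij}$ smooth in $(\eps,l_i)$ and equal to $l_i$ at $\eps=0$. This defines sections $\ell_j=\ell(\eps q_j,S_j)$. The section $\ell_j$ meets $\ell_0$ over $\zeta_j$ if $(x_j/x_0)(\zeta_j)=1$. At $\eps=0$ these $m$ equations hold. Their differential with respect to the $l_i$ is onto: for $i\in G_j$, the form $l_i$ enters only the $j$-th equation, through the factor $l_i^\ast(\zeta_j)/l_i(\zeta_j)$, whose numerator and denominator can be varied independently. Hence the equations have a solution $l_i(\eps)$ which is smooth in $\eps$.
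\par
Near the point of $\ell_0$ over $\zeta_j$ we use the fibre coordinates $u=(\eta,x/x_0)$. The zero of $q_j$ at $\zeta_j$ is simple. By \eqref{jet}, the pair $\ell_j,\ell_0$ therefore satisfies \eqref{tangent}, with $v'=(0,1)$ and with the first component of $v$ nonzero. Let
$$\tilde C_\eps=\ell_0\sqcup\dots\sqcup\ell_g\sqcup\bigsqcup_{j>g}(\ell_j\sqcup\sigma\ell_j),$$
where the involution exchanges the two copies of $\ell_j$ for $j>g$. This curve has degree $d$ and index $s$. For each $j\geq1$ join $\ell_j$ to $\ell_0$ over $\zeta_j$, and make the conjugate identification. The result is connected, with $d$ rational components and $2m$ nodes, so its arithmetic genus is $2m-d+1=g$. Corollary \ref{nodal} and Lemma \ref{generic} complete the proof.
\end{proof}

\subsection{Kummer surfaces}
Let $T$ be a flat hyperk\"ahler $4$-torus, and let $T^\circ$ be the smooth part of $T/\{\pm1\}$. The Kummer construction \cite{LS,Do} gives hyperk\"ahler structures on the K3 surface resolving $T/\{\pm1\}$ which converge to the flat one, smoothly on compact subsets of $T^\circ$. By Lemma \ref{persist}, it is enough to realise our triples on some $T^\circ$. We use necks around which $u$ changes by a lattice vector. They imitate the spectral curves of well separated monopoles, and we construct them in the manner of Traizet's opening of nodes \cite{Tr}.

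\begin{proof}[Proof of Theorem A(ii) for $d<g$] Here $d\geq2$, and $m=(g+d-1)/2$ is an integer with $m\geq d$. Choose signs $\kappa_j$, $j\in\oZ/d$, with sum $s$. Form an oriented graph on the vertex set $\oZ/d$ as follows. There are $m-d+1$ edges from $0$ to $1$, each of weight $n_e=1$. For each $j\neq0$ there is one edge from $j$ to $j+1$, of weight $n_e=m-d+1$. The graph is connected and has $m$ edges. At each vertex the incoming and outgoing weights have the same sum.
\par
{\em The limiting data.} Identify $\oR^4$ with the space of real sections of $Z_0$, and note that a nonzero real section has no zeros. Fix a lattice $\Gamma\subset\oR^4$ and a nonzero $\tau\in\Gamma$. For each edge choose $\beta_e\in\Gamma$, so that the images of the $\beta_e$ in $\oR^4/\oR\tau$ are pairwise linearly independent. The $\beta_e\wedge\tau$ are then pairwise independent $\ast$-invariant sections of $\sO(2)$. Each has two simple antipodal zeros, and these $2m$ points are distinct. We may assume that none of them is $\infty$.
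\par
At the two zeros of $\beta_e\wedge\tau$ the ratios $\beta_e/\tau$ are complex conjugate, and they are not real. Let $p_e$ be the zero at which the ratio $c_e^0$ has positive imaginary part. Trivialising $\sO(1)$ by $z_0$, we have
\begin{equation}c^0_e\tau-\beta_e=2(\zeta-p_e)b_e^0,\qquad b_e^0\in\cx^2,\qquad b_e^0\wedge\tau(p_e)\neq0,\label{b0}\end{equation}
where the last statement holds because $p_e$ is a simple zero.
\par
Let $\Delta_e$ be a small disc centred at $p_e$. Let $\Sigma_j$ be the complement in $\oP^1$ of the discs $\Delta_e$ and $\sigma\Delta_e$, for all edges $e$ at $j$. Let $\phi_j$ be a rational function with divisor $\sum\pm n_ep_e$, where the sign is $+$ for edges leaving $j$ and $-$ for edges entering $j$. On $\Sigma_j$ put
$$L_j=\frac{\tau}{2\pi i}\log\bigl(\phi_j\,(\phi_j^\ast)^{-\kappa_j}\bigr).$$
This is a section of $Z_0$ defined modulo $\oZ\tau$, and $L_j^\ast\equiv\kappa_jL_j$ modulo $\oZ\tau$.
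\par
{\em The matching equations.} The unknowns are:
\begin{itemize}
\item holomorphic sections $w_j$ of $Z_0$ over $\Sigma_j$, with $w_j^\ast=\kappa_jw_j$;
\item holomorphic maps $a_e,b_e:\Delta_e\to\cx^2$;
\item complex numbers $c_e$ near $c_e^0$ and $\zeta_e$ near $p_e$.
\end{itemize}
All maps are H\"older continuous up to the boundary. For $\eps>0$ put $t_e=\exp\bigl(2\pi ic_e/(\eps n_e)\bigr)$, and for $\eps=0$ put $t_e=0$. For small $\eps>0$ consider the annulus
$$A_e=\{(z,z'):\ zz'=t_e,\ \ \zeta=\zeta_e+z+z'\in\overline\Delta_e\}.$$
On it, $\xi=z-z'$ satisfies $\xi^2=(\zeta-\zeta_e)^2-4t_e$. We set
\begin{equation}u=w_j+\eps L_j\ \ \text{on }\Sigma_j,\qquad u=a_e+\xi b_e+\frac{\eps n_e\tau}{2\pi i}\log z\ \ \text{on }A_e.\label{pieces}\end{equation}
If $e$ goes from $j$ to $j'$, we attach the boundary circle of $A_e$ on which $z'$ is small to $\Sigma_j$, and the other one to $\Sigma_{j'}$. On $\partial\Delta_e$, let $\xi_e$ be the root of $(\zeta-\zeta_e)^2-4t_e$ close to $\zeta-\zeta_e$, and put
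$$\lambda_e=\frac{n_e\tau}{2\pi i}\log\frac{\zeta-\zeta_e+\xi_e}{2}.$$
The functions $L_j-\lambda_e$ and $L_{j'}+\lambda_e$ have single-valued branches on $\partial\Delta_e$, which we fix. The maps \eqref{pieces} match, modulo $\eps\oZ\tau+\oZ\beta_e$, if the following equations hold on $\partial\Delta_e$:
\begin{equation}\begin{aligned} w_j+\eps(L_j-\lambda_e)&=a_e+\xi_eb_e,\\ w_{j'}+\eps(L_{j'}+\lambda_e)+\beta_e&=a_e-\xi_eb_e+c_e\tau.\end{aligned}\label{match}\end{equation}
Since $\operatorname{Im}c_e>0$, these equations and their first derivatives in the unknowns are continuous up to $\eps=0$. By \eqref{b0}, at $\eps=0$ they have the solution
$$w_j=0,\quad a_e=-(\zeta-p_e)b_e^0,\quad b_e=b_e^0,\quad c_e=c_e^0,\quad\zeta_e=p_e.$$
At this solution the linearisations of the two right-hand sides are
$$\dot a_e+(\zeta-p_e)\dot b_e-\dot\zeta_eb_e^0\qquad\text{and}\qquad \dot a_e-(\zeta-p_e)\dot b_e+\dot\zeta_eb_e^0+\dot c_e\tau.$$
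Since $b_e^0\wedge\tau(p_e)\neq0$, every pair of holomorphic maps $\Delta_e\to\cx^2$ is obtained in this way exactly once. The linearisation of \eqref{match} is therefore the direct sum, over $j$, of the $(\kappa_j\ast)$-invariant parts of the \v Cech differentials of $\sO(1)\oplus\sO(1)$ for the decomposition of $\oP^1$ into $\Sigma_j$ and discs. It has finite-dimensional kernel, and it is onto because $H^1(\oP^1,\sO(1))=0$. By the implicit function theorem, \eqref{match} has solutions for small $\eps>0$ which converge to the one above.
\par
{\em The curve.} Take $\eps$ with $1/\eps\in\oZ$, and let $T=\oR^4/\eps\Gamma$. Its twistor space is $Z_0/\eps\Gamma$, and $\beta_e\in\eps\Gamma$. Take two copies of each $\Sigma_j$ and each $A_e$, labelled $\pm$ and mapped to $Z_0/\eps\Gamma$ by $\pm u$. Take also two copies of the conjugate annulus $\sigma A_e$, mapped by $\pm(u|_{A_e})^\ast$. At a vertex $j$ of $e$, attach $A_e^\pm$ to $\Sigma_j^\pm$, and $(\sigma A_e)^\pm$ to $\Sigma_j^{\pm\kappa_j}$. By \eqref{match} and the congruence $u^\ast\equiv\kappa_ju$ on $\Sigma_j$, we obtain a compact Riemann surface $\hat C$ with a holomorphic map to $Z_0/\eps\Gamma$. This map is equivariant for $\sigma$, which sends $\Sigma_j^\pm$ to $\Sigma_j^{\pm\kappa_j}$. It is also equivariant for $-1$, which acts freely on $\hat C$ by exchanging the labels.
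\par
We have $d\xi/d\zeta=(\zeta-\zeta_e)/\xi$ and $d\log z/d\zeta=1/\xi$. Hence $A_e$ is a neck of type (b) centred at $\zeta_e$, with $\delta=4t_e$ and
$$k=(\zeta-\zeta_e)b_e+\frac{\eps n_e\tau}{2\pi i},\qquad k_0=\frac{\eps n_e\tau(\zeta_e)}{2\pi i}+O(t_e),\qquad k_1\to b_e^0.$$
By \eqref{b0}, $|k_0\wedge k_1|$ is at least a positive multiple of $\eps$. Thus $\hat C$ is immersed, and $\nu=O(\eps)$.
\par
Embed $\hat C$ equivariantly in a threefold $\hat Y$ which is locally biholomorphic over $Z_0/\eps\Gamma$ and on which $-1$ acts freely. Then $C=\hat C/\{\pm1\}$ is a real curve in the fibred threefold $Y=\hat Y/\{\pm1\}$. It is connected, of degree $d$ and genus $2m-d+1=g$. Over $\Sigma_j\subset C$ the bundle $T_F$ is $\sO(1)\oplus\sO(1)$, with the real structure $\kappa_j\ast$. Hence $C$ arises by inserting necks into the disjoint union of the zero sections of $d$ copies of $Z_0$, carrying the real structures $\kappa_j\ast$. By \eqref{h}, the $j$-th zero section has index $\kappa_j$. Proposition \ref{glue} now shows that, for small $\eps$, the curve $C$ is stable of index $\sum\kappa_j=s$.
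\par
Finally, the points of $Y$ lying over the sixteen singular points of $T/\{\pm1\}$ form a closed $1$-dimensional complex submanifold. By Lemma \ref{generic} we can move $C$ off it. We obtain a stable real curve in the twistor space of $T^\circ$, and a second application of Lemma \ref{generic} shows that $(d,g,s)$ occurs for $T^\circ$.
\end{proof}

\begin{remark} If all $\kappa_j$ equal $1$, then $\hat C$ consists of two copies of $C$, and no quotient is needed. The lattice $\Gamma$ was arbitrary. Hence, for every flat hyperk\"ahler $4$-torus, $M_{d,g}$ has a positive definite component whenever $2\leq d<g$ and $d+g$ is odd.\end{remark}

\end{document}
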